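\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\F}{{\cal F}}
\newcommand{\Nat}{{\mathbb N}}


\begin{document}
\begin{titlepage}
\title{\bf THE PERMUTATION CAPACITY OF A PATH DEPENDS ON ITS ORIENTATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}

Every orientation of the infinite path has a permutation capacity, an analogue of Sperner capacity in which the codewords are permutations. We prove that this capacity depends on the orientation, and that its values fill a non--degenerate interval. This settles a problem left open by Brightwell et al.\ and disproves a conjecture of Cohen, Fachini and K\"orner. Our construction also gives $1.8239^n$ pairwise colliding permutations of $[n]$ for large $n$, improving the lower bound $1.8155^n$ in the problem of K\"orner and Malvenuto.

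\end{abstract}
\end{titlepage}

\section{Introduction}

Two permutations $\pi$ and $\rho$ of $[n]$ {\em collide} if $|\pi(j)-\rho(j)|=1$ for some position $j$. Colliding permutations cannot have their even entries in the same set of positions, so a pairwise colliding family has at most ${n \choose \lfloor n/2 \rfloor}$ members. K\"orner and Malvenuto \cite{KM} conjectured that this bound is always attained. The conjecture is open, even as far as the exponential growth rate is concerned.

Cohen, Fachini and K\"orner \cite{CFK} placed this problem in the setting of directed graphs. Given a loopless digraph $D$ on $\Nat=\{1,2,\dots\}$, call a family of permutations of $[n]$ {\em $D$--different} if for every ordered pair $(\pi,\rho)$ of distinct members there is a position $j$ for which $(\pi(j),\rho(j))$ is an arc of $D$. Let $N(D,n)$ be the largest size of such a family, and put
$$c(D)=\limsup_{n\to\infty}N(D,n)^{1/n}.$$
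The logarithm of $c(D)$ is the {\em permutation capacity} of $D$. We write $L$ for the infinite path with edges $\{i,i+1\}$. If each of its edges is regarded as a pair of opposite arcs, the $L$--different families are the pairwise colliding ones. An {\em orientation} of $L$ keeps one arc from each pair. In the {\em alternating path} $L_a$ every arc goes from an odd number to an even one, while the {\em thrupath} $L_c$ consists of the arcs $(i,i+1)$.

For both $L_a$ and $L_c$ the golden ratio was obtained as a lower bound in \cite{CFK}, and it was conjectured there that no orientation has a larger capacity than the alternating one. The best earlier bounds known to us are those of Brightwell, Cohen, Fachini, Fairthorne, K\"orner, Simonyi and T\'oth.

\medskip
{\bf Theorem} \cite{B}

Every orientation $D$ of $L$ satisfies
$$\frac{1+\sqrt5}{2}\leq c(D)\leq c(L)\leq 2.$$
Moreover, $c(L_c)>1.64$ and $c(L)\geq 1.8155$.

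\medskip
These estimates leave open the basic question of whether there are two orientations with different capacities. Indeed, the upper bound 2 comes from the parity argument above, which does not see the directions of the edges. We answer the question by proving that
$$c(L_a)\leq\sqrt3<\frac{125}{72}\leq c(L_c).$$
In particular, the conjecture of \cite{CFK} on the alternating path is false. We then show that the orientations of $L$ have continuum many different capacities.

The upper bound is a dimension argument. The lower bound rests on a device for trading one prescribed entry of a permutation for an infinite list of alternatives. This device is useful in the undirected problem as well, where it gives $c(L)>1.8239$. We do not determine any of these capacities exactly, and we do not decide the conjecture of K\"orner and Malvenuto. For the analogous problems on other graphs we refer to \cite{KMS} and \cite{GKZ}.

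\section{The alternating path}

Linear algebra was introduced into the study of Sperner capacity by Calderbank, Frankl, Graham, Li and Shepp \cite{C} and by Blokhuis \cite{Bl}. Alon \cite{A} used polynomials to bound this capacity in terms of the out--degree. We apply his argument to the inverses of our permutations, so that the variables correspond to the vertices of the digraph rather than to the positions.

\begin{thm}\label{thm:alt}
Let $D$ be an orientation of $L$ and let $s$ be the number of vertices of out--degree two in the digraph induced by $D$ on $[n]$. Then
$$N(D,n)\leq 2^{n-1}(3/4)^s.$$
In particular, $c(L_a)\leq\sqrt3$.
\end{thm}

\proof
Let $E$ be the set of arcs of $D$ inside $[n]$ and let $d_i$ be the number of those leaving $i$. Take a $D$--different family $\F$, and for each $\rho\in\F$ define the real polynomial
$$f_\rho(z_1,\dots,z_n)=\prod_{(i,k)\in E}\big(z_i-\rho^{-1}(k)\big).$$
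This polynomial vanishes at the point $(\pi^{-1}(1),\dots,\pi^{-1}(n))$ exactly when some position $j$ has $(\pi(j),\rho(j))\in E$. For $\pi\in\F$ this happens if and only if $\pi\neq\rho$. Hence the polynomials $f_\rho$ are linearly independent. Each has degree $d_i$ in the variable $z_i$, and therefore
$$|\F|\leq\prod_{i=1}^n(1+d_i).$$
The numbers $d_i$ add up to $n-1$. Thus $s$ of them equal 2, another $n-1-2s$ equal 1, and the rest are zero. The product is $3^s2^{n-1-2s}$, as claimed. For the alternating path $s=n/2+O(1)$, which gives the last assertion.

\hfill$\Box$

\medskip
Note that $c(D)<2$ follows whenever the changes of direction along $D$ have positive lower density. This covers all the periodic orientations except the thrupath and its reverse.

\section{Words and staircases}

Our constructions, too, are best described through inverse permutations. By a {\em word} we mean a non--empty finite sequence $u=(u_1,\dots,u_{|u|})$ of {\em distinct} letters. We write $u\to v$ if $u_i=v_{i+1}$ for some $i$, and we call this common letter a {\em witness}. The relation $u\to u$ never holds, and $u\to v$ remains true if letters are appended to $u$ or to $v$.

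A word $u$ of length $n$ over the alphabet $[n]$ determines a permutation $\pi_u$ by the rule $\pi_u(u_i)=i$. For two such words, $u\to v$ says precisely that $\pi_v(j)=\pi_u(j)+1$ for some $j$.

A finite or countable set $\F$ of words, possibly of different lengths, is {\em colliding} if $u\to v$ or $v\to u$ holds for any two of its members. It is a {\em chain} if it has a linear order in which $u\to v$ whenever $u$ precedes $v$. Given a number $0<x<1$, the {\em weight} of $\F$ is
$$W(\F)=\sum_{u\in\F}x^{|u|}.$$
If the word $w$ has no letter in common with any member of $\F$, we write $w\F$ for the set of the concatenations $wu$ with $u\in\F$. Its weight is $x^{|w|}W(\F)$, and it is colliding, or a chain, whenever $\F$ is.

The next lemma restates in our language the recursive method of \cite{KMS} and \cite{B}. The passage from chains to symmetric families is a standard step in the theory of Sperner capacity, cf.\ \cite{GKV}.

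\begin{lem}\label{lem:rec}
Suppose that $W(\F)>1$. If $\F$ is colliding, then $N(L,n)\geq x^{m-n}$ for some constant $m$ and all $n$. If $\F$ is a chain, then $c(L_c)\geq 1/x$.
\end{lem}

\proof
Passing to a subset, we may assume that $\F$ is finite. Let $m$ be the number of letters it uses. We claim that over any alphabet of $n$ letters there is a colliding set, respectively a chain, of at least $x^{m-n}$ words of length $n$.

For $n\leq m$ a single word suffices. Let $n>m$, and identify the letters of $\F$ with $m$ of the given ones. For each $u\in\F$ let $\F_u$ be the set provided by induction for the $n-|u|$ letters not occurring in $u$. The sets $u\F_u$ are disjoint and their union is colliding. In the case of chains the union is a chain, ordered first according to $u$ and then according to the order of $\F_u$. Its size is at least
$$\sum_{u\in\F}x^{m-n+|u|}>x^{m-n}.$$
This proves the claim, and with it the first assertion.

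For the second one, let $u^1,\dots,u^M$ be a chain of $M\geq x^{m-n}$ words of length $n$ over $n$ letters. Split $[nM]$ into $M$ copies of this alphabet. For every permutation $\sigma$ of $[M]$ form the concatenation of $u^{\sigma(1)},\dots,u^{\sigma(M)}$, writing the $k$'th block in the $k$'th copy. If $\sigma\neq\tau$, then $\sigma(k)<\tau(k)$ for some $k$, and the $k$'th block contains a witness for the corresponding ordered pair of concatenations. Hence
$$N(L_c,nM)\geq M!\geq (M/e)^M.$$
Taking roots of order $nM$ and letting $n$ tend to infinity we get $c(L_c)\geq 1/x$.

\hfill$\Box$

\medskip
We come to our main tool. Let $p$ and $q$ be distinct letters, put $t_0=p$, and take auxiliary letters $t_1,t_2,\dots$. Here and below, auxiliary letters are understood to differ from each other and from all the other letters in use. The {\em staircase} $S(p,q)$ consists of the words
$$(t_1,q),\quad (p,t_2,q),\quad (p,t_1,t_3,q),\quad (p,t_1,t_2,t_4,q),\quad\dots$$
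Its $j$'th word is $(t_0,\dots,t_{j-2},t_j,q)$, of length $j+1$. We denote its weight by
$$h=\frac{x^2}{1-x}.$$

\begin{lem}\label{lem:stair}
The staircase $S(p,q)$ is a chain, and each of its words has either $p$ as its first letter or $q$ as its second. Consequently, if $u$ has the letters $p,q$ in the places $k,k+1$, and $w$ is a word of length $k$ avoiding $p$ and $q$, then $u\to v$ for every $v\in wS(p,q)$.
\end{lem}

\proof
The $j$'th word has $q$ in place $j+1$, and the next word has it in place $j+2$. Further, the $j$'th word has $t_j$ in place $j$, and every word from the $(j+2)$'nd on has it in place $j+1$. Thus we have a chain. The first word has $q$ as its second letter and all the others begin with $p$. So every $v\in wS(p,q)$ satisfies $v_{k+1}=p=u_k$ or $v_{k+2}=q=u_{k+1}$.

\hfill$\Box$

\medskip
The obvious way to obtain $u\to v$ in this situation is to append the single letter $p$ to $w$, which multiplies the weight by $x$. The staircase multiplies it by $h$ instead, and $h>x$ as soon as $x>1/2$.

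\section{The thrupath}

In order to get past $\sqrt3$ we need a second chain. It has a larger weight than the staircase in the range that concerns us, at the price of one exceptional word.

\begin{lem}\label{lem:four}
For any four distinct letters $p,q,r,s$ there is a chain $T(p,q,r,s)$ of weight
$$x^2+2x^4+2x^5+x^3h,$$
using only these and auxiliary letters, in which every word $v$ satisfies
$$v_1=p\quad\hbox{or}\quad v_2=q\quad\hbox{or}\quad (v_3,v_4)=(r,s).$$
\end{lem}

\proof
Take auxiliary letters $\alpha,\beta,\gamma$ and consider the following six rows, in this order.
$$
\begin{array}{ll}
1. & (q,\alpha,r,s)\\
2. & (\beta,q)\\
3. & (p,\alpha,q)\,S(r,s)\\
4. & (p,\beta,\alpha,s)\\
5. & (p,\beta,\gamma,q,s)\\
6. & (p,\beta,\alpha,\gamma,s)
\end{array}
$$
The total weight and the condition on the letters are as stated. The third row is a chain by Lemma \ref{lem:stair}. The same lemma, with $k=3$, gives the required relation from the first row to every word of the third. For each remaining pair of rows the table below shows a witness, the earlier row being listed on the left.
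$$
\begin{array}{c|ccccc}
  & 2 & 3 & 4 & 5 & 6\\ \hline
1 & q & r\hbox{ or }s & \alpha & s & \alpha\\
2 &   & q & \beta & \beta & \beta\\
3 &   &   & \alpha & q & \alpha\\
4 &   &   &   & s & s\\
5 &   &   &   &   & \gamma
\end{array}
$$

\hfill$\Box$

\begin{thm}\label{thm:thru}
We have
$$c(L_c)\geq\frac{125}{72}>\sqrt3.$$
\end{thm}

\proof
Let $a_k,b_k,c_k$, $k\geq1$, be distinct letters. Define two sequences of words by
$$P_k=(a_1,\dots,a_{k-2},c_k,b_k,a_k)\quad (k\geq2),$$
$$Q_k=(a_1,\dots,a_{k-1},c_k,a_k)\quad (k\geq1).$$
Thus $Q_1=(c_1,a_1)$ and $P_2=(c_2,b_2,a_2)$, and both $P_k$ and $Q_k$ have length $k+1$. The $k$'th {\em level} of our construction is the union of
$$P_k\,S(b_{k+1},a_{k+1})\quad\hbox{and}\quad Q_k\,T(b_{k+1},a_{k+1},b_{k+2},a_{k+2}),$$
the first set being omitted for $k=1$. No letter is repeated in these concatenations, since all the letters of $P_k$ and $Q_k$ have index at most $k$. Let $\F$ be the union of the levels. We order it so that higher levels precede lower ones. Inside a level the first set precedes the second, and each of the two keeps its own order. We claim that $\F$ is a chain.

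\medskip
{\em Two words from the same level}

Each of the two sets is a chain, by Lemmas \ref{lem:stair} and \ref{lem:four}. The letter $c_k$ is in place $k-1$ of $P_k$ and in place $k$ of $Q_k$, so it is a witness for all the pairs with one word from each set.

\medskip
{\em Two words from different levels}

Let $u$ be from level $l$ and $v$ from level $k<l$. Then $v_{k+1}=a_k$. If $u$ begins with $Q_l$, or if $l\geq k+2$, then $u_k=a_k$ and we are done. In the remaining case $u$ belongs to $P_{k+1}S(b_{k+2},a_{k+2})$. Then
$$u_{k+1}=b_{k+1}\quad\hbox{and}\quad u_{k+2}=a_{k+1},$$
while by Lemma \ref{lem:stair}
$$u_{k+3}=b_{k+2}\quad\hbox{or}\quad u_{k+4}=a_{k+2}.$$
Lemmas \ref{lem:stair} and \ref{lem:four}, applied to the part of $v$ following its first $k+1$ letters, show that
$$v_{k+2}=b_{k+1}\quad\hbox{or}\quad v_{k+3}=a_{k+1}\quad\hbox{or}\quad (v_{k+4},v_{k+5})=(b_{k+2},a_{k+2}).$$
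In each of the three cases $u\to v$, and the claim follows.

\medskip
Summing over the levels we obtain
\begin{eqnarray*}
W(\F)&=&h\sum_{k\geq2}x^{k+1}+(x^2+2x^4+2x^5+x^3h)\sum_{k\geq1}x^{k+1}\\
&=&h\,(xh+x^2+2x^4+2x^5+x^3h).
\end{eqnarray*}
For $x=72/125=0.576$ the first factor exceeds $0.7824$ and the second exceeds $1.2789$, whence $W(\F)>1.0006$. Lemma \ref{lem:rec} gives $c(L_c)\geq125/72$. Finally, $125^2=15625>15552=3\cdot72^2$.

\hfill$\Box$

\section{Arbitrary orientations}

Theorems \ref{thm:alt} and \ref{thm:thru} exhibit two different capacities. To obtain all the values in between, we bound the effect of reversing a few arcs.

\begin{lem}\label{lem:rev}
If the orientations $D$ and $D'$ of $L$ disagree on $k$ of the edges inside $[n]$, then
$$N(D,n)\leq4^kN(D',n).$$
\end{lem}

\proof
Fix a $D$--different family of maximum size. For each of the $k$ edges $\{i,i+1\}$ in question choose a subset $X_i$ of $[n]$, uniformly and independently. Keep a member $\pi$ of the family if $\pi^{-1}(i)\in X_i$ and $\pi^{-1}(i+1)\notin X_i$ for all these edges. Each member is kept with probability $4^{-k}$, so for some choice of the sets at least $4^{-k}N(D,n)$ members remain.

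If $\{i,i+1\}$ is one of the $k$ edges, no position carries $i$ in one remaining permutation and $i+1$ in another, since it would have to lie both inside and outside $X_i$. Thus the remaining permutations are distinguished by arcs common to $D$ and $D'$, and they form a $D'$--different family.

\hfill$\Box$

\begin{thm}\label{thm:int}
As $D$ ranges over the orientations of $L$, the numbers $c(D)$ form an interval, and this interval contains $[\sqrt3,\,125/72]$.
\end{thm}

\proof
Let $D_0$ and $D_1$ be any two orientations. For $0\leq t\leq1$, let $D_t$ agree with $D_1$ on the edge $\{i,i+1\}$ if the fractional part of $i\sqrt2$ is less than $t$, and with $D_0$ otherwise. These fractional parts are equidistributed, so $D_s$ and $D_t$ disagree on at most $(|t-s|+o(1))n$ edges inside $[n]$. By Lemma \ref{lem:rev},
$$4^{-|t-s|}c(D_s)\leq c(D_t)\leq4^{|t-s|}c(D_s).$$
Hence $c(D_t)$ is a continuous function of $t$ and takes every value between $c(D_0)$ and $c(D_1)$. This proves the first assertion. The second one follows from Theorems \ref{thm:alt} and \ref{thm:thru}.

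\hfill$\Box$

\section{The undirected path}

K\"orner, Malvenuto and Simonyi \cite{KMS} derived the bound $c(L)\geq10^{1/4}$ from what is, in our terms, a colliding set of ten words of length four. We use a set of this kind in which the last letter of five of the words can be replaced by a staircase.

\begin{thm}\label{thm:und}
Let $\lambda=1.8239\dots$ be the positive root of $\lambda^4-\lambda^3=5$. Then
$$N(L,n)\geq(\lambda-o(1))^n.$$
\end{thm}

\proof
Take the residues modulo 5 as letters, and for each residue $i$ put
$$A_i=(i+1,\;i,\;i+2,\;i+4),\qquad B_i=(i+3,\;i,\;i+1).$$
Let $\F$ consist of the five words $A_i$ and of the five sets $B_i\,S(i+2,i+4)$. The latter are well defined, as $B_i$ contains neither $i+2$ nor $i+4$. We check that $\F$ is colliding. Comparing consecutive places we find
$$
\begin{array}{lll}
A_i\to A_{i+1}, & A_i\to A_{i+3}, & \hbox{with witnesses } i+1 \hbox{ and } i,\\
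B_i\to B_{i+3}, & B_i\to B_{i+4}, & \hbox{with witnesses } i+3 \hbox{ and } i,\\
A_i\to B_{i+1}, & A_i\to B_{i+4}, & \hbox{with witnesses } i+1 \hbox{ and } i,\\
B_{i+2}\to A_i, & B_{i+3}\to A_i, & \hbox{with witnesses } i \hbox{ and } i+4.
\end{array}
$$
Every non--zero residue is among $\pm1,\pm3$, and also among $\pm3,\pm4$. Hence the first line takes care of all the pairs $A_i,A_j$ with $i\neq j$, and the second of all the pairs $B_i,B_j$ with $i\neq j$. The last two lines do the same for $A_i,B_j$.

It remains to compare words with the same index $i$. The set $B_iS(i+2,i+4)$ is a chain. Further, $A_i$ has the letters $i+2$ and $i+4$ in the places 3 and 4, while $B_i$ has length 3. By Lemma \ref{lem:stair}, $A_i\to v$ for every $v$ in this chain. So $\F$ is colliding, and
$$W(\F)=5x^4+5x^3h=\frac{5x^4}{1-x}.$$
This exceeds 1 whenever $1/\lambda<x<1$, and Lemma \ref{lem:rec} completes the proof.

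\hfill$\Box$

\medskip
We see no reason for the constants in Theorems \ref{thm:thru} and \ref{thm:und} to be optimal. For the alternating path the remaining range is $1.618<c(L_a)<1.733$. For the thrupath Theorem \ref{thm:alt} gives only $N(L_c,n)\leq2^{n-1}$, and we do not know whether $c(L_c)<2$.

\end{document}
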